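# Small Cohen–Macaulay modules and local rings of type two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimomoto and Tavanfar constructed maximal Cohen–Macaulay (MCM) modules over certain quasi-Gorenstein rings of dimension $d$, depth $d-1$ and type one. Xie extended their theorem to all rings of depth $d-1$ and type one that have a dualizing complex. We treat type two. In equal characteristic zero, every complete quasi-Gorenstein ring of depth $d-1$ and type two has an MCM module. In dimension three and every characteristic, the same holds when the second local cohomology has length two. We also show that every three-dimensional complete local domain has a finite $(S_2)$ extension whose deficiency module is generated by two elements. Consequently there are rings of depth $d-1$ and type two with no MCM module.

## 1. Introduction

Local rings $(R,\mathfrak m,k)$ are Noetherian, and $d=\dim R$. An *MCM module* is a nonzero finitely generated module of depth $d$. The ring is *quasi-Gorenstein* if $H^d_{\mathfrak m}(R)$ is an injective hull of $k$. For complete $R$ this means $\omega_R\cong R$, and then $R$ is unmixed and satisfies $(S_2)$.

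If $R$ is complete of depth $d-1$, its *deficiency module* $K=K^{d-1}(R)$ is the Matlis dual of $H^{d-1}_{\mathfrak m}(R)$. The *type* $r(R)=\dim_k\operatorname{Ext}^{d-1}_R(k,R)$ is the minimal number of generators of $K$. The type is unchanged modulo a regular sequence.

### Previous results

Hochster conjectured that every complete local domain has an MCM module. This fails over $\mathbb C$ in dimension three. After Anghel's graded counterexamples [An1], local counterexamples were proposed by Chen [Ch] and given by OpenAI [OAI]; a full proof is also in [An2]. Some of these rings are quasi-Gorenstein of depth two. The conjecture remains open in positive residue characteristic.

The existence theorems that we improve are the following.

* **Shimomoto–Tavanfar** [ST, Theorem 3.2], with a simpler proof in [X1]. Let $R$ be a quasi-Gorenstein quotient of a Gorenstein local ring. Suppose that, for some regular sequence $\mathbf y$, the ring $R/\mathbf yR$ is quasi-Gorenstein and Buchsbaum of dimension three with $\ell(H^2_{\mathfrak m}(R/\mathbf yR))=1$. Then $R$ has an MCM module of rank two.
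* **Xie** [X2, Theorem 1.1]. Every local ring with a dualizing complex, depth $d-1$ and type one has an MCM module.

Xie's theorem recovers the first and is, to my knowledge, the strongest previous result in this direction.

### New results

**Theorem A.** *Let $R$ be a complete quasi-Gorenstein local ring of depth $d-1$. Then $R$ has an MCM module in each of the following cases.*

* **(a)** *$r(R)\le 2$ and $K$ is torsion-free as an abelian group. The second condition is automatic if $\mathbb Q\subseteq R$.*
* **(b)** *$d=3$ and $\ell(H^2_{\mathfrak m}(R))\le2$, in any equal or mixed characteristic.*

*In case (a), some finite étale local $R$-algebra has an MCM module of rank one. In particular $R$ itself has one if $k$ is separably closed.*

The torsion condition in (a) says that the generic points of the non-Cohen–Macaulay locus have residue characteristic zero. It therefore also allows mixed characteristic.

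For complete rings containing $\mathbb Q$, part (a) removes the Buchsbaum hypothesis from the Shimomoto–Tavanfar theorem. It also replaces "length one" by "generated by two elements", with no bound on the length. (The module $H^2_{\mathfrak m}(R/\mathbf yR)$ is self-dual by Lemma 2.1.) Part (b) covers all complete three-dimensional quasi-Gorenstein Buchsbaum rings of $I$-invariant two, the case in which [ST, §3] shows that its method breaks down.

**Theorem B.** *Every three-dimensional complete local domain, of any characteristic, has a module-finite local extension $R'$ satisfying $(S_2)$ such that $K^2(R')$ is generated by at most two elements.*

**Corollary C.**

1. *For every $d\ge3$ there is a complete local $\mathbb C$-algebra of dimension $d$, depth $d-1$ and type two that satisfies $(S_2)$ and has no MCM module.*
2. *In dimension three, Hochster's conjecture in characteristic $p$ is equivalent to the existence of MCM modules over complete local rings of characteristic $p$, depth two and type two. The same holds with "residue characteristic $p$" in place of "characteristic $p$".*

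Thus the bound in Xie's theorem is optimal, and "quasi-Gorenstein" cannot be removed from Theorem A(a). Corollary C(1) is the only statement here that depends on [OAI, An2].

Shimomoto and Tavanfar note that they know no ring of equal characteristic zero satisfying their hypotheses. There is none.

**Proposition D.** *A quasi-Gorenstein local ring of depth $d-1$ and type one has residue characteristic $2$. If $R$ is quasi-Gorenstein of dimension three and $\operatorname{char}k\ne2$, then $\ell(H^2_{\mathfrak m}(R))$ is even.*

Type two, by contrast, occurs in every characteristic: the cone over a polarized abelian surface is quasi-Gorenstein with $H^2_{\mathfrak m}\cong k^2$. For complete rings of depth $d-1$ containing $\mathbb Q$, the picture is now as follows.

| | type one | type two |
|---|---|---|
| quasi-Gorenstein | no such rings (Proposition D) | MCM modules exist (Theorem A) |
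| arbitrary | MCM modules exist (Xie) | they need not exist (Corollary C) |

Unlike [ST, X2], we assume completeness, as Hochster's conjecture does. The rings constructed in Theorem B are not reduced. We do not settle the quasi-Gorenstein case of type three, nor that of type two when $K$ has $\mathbb Z$-torsion and (b) does not apply.

The proof of Theorem A deforms the trivial line bundle, as in the theory of the local Picard scheme [Bo]. It uses a local form of the derivative complex of Green and Lazarsfeld [GL]. Part (b) also uses Serre's Witt vector Bocksteins, which control deformations of line bundles as in [Mu, Lecture 27]. The skew-symmetry behind Proposition D is classical; see [Wa].

We use freely that an MCM module over a finite local $R$-algebra of dimension $d$ is an MCM $R$-module.

## 2. Cup products

Let $R$ be complete, $(S_2)$ and of dimension three, with punctured spectrum $U$. For a vector bundle $\mathcal F$ on $U$, write $H^i(\mathcal F)=H^i(U,\mathcal F)$. By Grothendieck's finiteness theorem, $F=H^0(\mathcal F)$ is finitely generated and $H^1(\mathcal F)$ has finite length. Moreover $\operatorname{depth}F\ge2$, and $H^i(\mathcal F)=H^{i+1}_{\mathfrak m}(F)$ for $i\ge1$. So $F$ is MCM if $\mathcal F\neq0$ and $H^1(\mathcal F)=0$.

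We recall Serre duality on $U$.

**Lemma 2.1.** *Suppose in addition that $R$ is quasi-Gorenstein, and put $E=H^2(\mathcal O)$. For $i=1,2$, cup product induces an isomorphism*
$$H^{2-i}(\mathcal F^*)\cong\operatorname{Hom}_R(H^i(\mathcal F),E).$$

*Proof.* We have $H^2(\mathcal F)=F\otimes E$. Its Matlis dual is $\operatorname{Hom}(F,R)=H^0(\mathcal F^*)$, which proves the case $i=2$.

A class $\xi\in H^1(\mathcal F^*)$ defines an extension $0\to\mathcal O\to\mathcal G\to\mathcal F\to0$. Its connecting map $H^1(\mathcal F)\to E$ is cup product with $\xi$, up to sign. If this map vanishes, then $H^2(\mathcal O)\to H^2(\mathcal G)$ is injective. By the case $i=2$, the map $H^0(\mathcal G^*)\to R$ is then surjective, so $\xi=0$. Thus the map for $i=1$ is injective. Exchanging $\mathcal F$ and $\mathcal F^*$ and comparing lengths shows that it is bijective. ∎

**Lemma 2.2.** *Let $R$ be complete and quasi-Gorenstein of depth $d-1$. Put $I=\operatorname{ann}K$ and $U=\operatorname{Spec}R\setminus V(I)$.*

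1. *$K$ is Cohen–Macaulay of dimension $d-3$.*
2. *$H^0(U,\mathcal O)=R$ and $H^1(U,\mathcal O)\cong K$. Every nonzerodivisor on $K$ is a nonzerodivisor on $H^2(U,\mathcal O)$.*
3. *The cup product on $H^1(U,\mathcal O)$ is nondegenerate.*
4. *There is a sequence $\mathbf y=y_1,\dots,y_{d-3}$, regular on $R$ and on $K$, such that $\bar R=R/\mathbf yR$ is quasi-Gorenstein of dimension three, its punctured spectrum is $\bar U=U\cap\operatorname{Spec}\bar R$, and restriction gives $H^1(U,\mathcal O)\otimes_R\bar R\cong H^1(\bar U,\mathcal O)$.*

*Proof.* Take a dualizing complex $D$ with $D^i=\bigoplus_{\operatorname{ht}\mathfrak p=i}E(R/\mathfrak p)$. There is a triangle
$$R\xrightarrow{\ \alpha\ }D\longrightarrow K[-1].$$

(1) This is noted in [X1]. The functor $(-)^\dagger=\mathbf R\operatorname{Hom}(-,D)$ carries $\alpha$ to itself. Hence $K^\dagger[1]\cong K[-2]$, that is, $K^\dagger\cong K[-3]$. Now apply local duality.

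(2) By (1), the complex $\Gamma_I(D)$ begins in degree three, with the term $\bigoplus_{\mathfrak p\in\operatorname{Ass}K}E(R/\mathfrak p)$. Applying $\mathbf R\Gamma_I$ to the triangle gives
$$H^0_I(R)=H^1_I(R)=0,\qquad H^2_I(R)\cong K,\qquad H^3_I(R)\hookrightarrow\bigoplus_{\mathfrak p\in\operatorname{Ass}K}E(R/\mathfrak p).$$
The assertions follow.

(3) For $\mathfrak p\in\operatorname{Ass}K$, the ring $\widehat{R_{\mathfrak p}}$ is quasi-Gorenstein of dimension three, and $U$ pulls back to its punctured spectrum. By flat base change and Lemma 2.1, a class orthogonal to $H^1(U,\mathcal O)$ vanishes at every such $\mathfrak p$. It is therefore zero.

(4) If $d>3$, choose $y\in\mathfrak m$ regular on $R$ and on $K$. The cone of $y:D\to D$ is a dualizing complex of $R/yR$, with cohomology $R/yR$ in degree $0$ and $K/yK$ in degree $1$. So $R/yR$ again satisfies our hypotheses, and its deficiency module has support $V(I,y)$. By (2), $y$ acts injectively on $H^2(U,\mathcal O)$. Hence $H^1(U,\mathcal O/y\mathcal O)=H^1(U,\mathcal O)\otimes R/yR$. Conclude by induction on $d$. ∎

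**Proof of Proposition D.** We may complete $R$. Put $H=H^1(U,\mathcal O)$. Cup product on $H$ is skew-symmetric. If $H=Rv\neq0$, then $2v\cup v=0$, so $2v=0$ by nondegeneracy. Thus $2\in\mathfrak m$.

Now let $d=3$ and $2\notin\mathfrak m$. The form on $H$ is alternating, so a maximal isotropic submodule $N$ satisfies $N=N^\perp$. By Lemma 2.1, $\ell(H)=\ell(N)+\ell(N^\perp)=2\ell(N)$. ∎

## 3. Deforming an ideal to an MCM module

Let $U\subseteq\operatorname{Spec}R$ be open. Fix a finite affine cover of $U$, and let $(C^\bullet,\delta)$ be the ordered Čech complex of $\mathcal O$. For a cochain $g=1+tg_1+t^2g_2+\cdots\in C^1[[t]]$, define an $R[[t]]$-linear operator on $C^\bullet[[t]]$ by
$$\delta_g(c)=\delta c+(g-1)\cup c.$$
Then $\delta_g^2$ is cup product with the $2$-cochain
$$\Theta(g)=(g_{ij}g_{jl}-g_{il})_{i<j<l}=t\,\delta g_1+t^2(\delta g_2+g_1\cup g_1)+\cdots.\tag{3.1}$$

Suppose that $\Theta(g)\equiv t^no\pmod{t^{n+1}}$ with $o\in C^2$. Then the multiplicative coboundary $g_{ij}g_{jl}g_{il}^{-1}$ is $1+t^no+\cdots$, so $o$ is a cocycle. For $j\le n$, the complex $(C^\bullet[t]/t^j,\delta_g)$ is the Čech complex of an invertible $\mathcal O[t]/t^j$-module $\mathcal L_j$. We regard $\mathcal L_j$ as a vector bundle of rank $j$ on $U$.

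Call $v\in H^1(U,\mathcal O)$ **integrable** if $v=[g_1]$ for some $g$ with $\Theta(g)=0$. Call $v$ **exact** if the sequence
$$H^0(U,\mathcal O)\xrightarrow{\ v\cup\ }H^1(U,\mathcal O)\xrightarrow{\ v\cup\ }H^2(U,\mathcal O)$$
is exact.

Call a finite module $N$ over a $d$-dimensional local ring $R$ **invertible in codimension two** if $\operatorname{Fitt}_0N=0$ and $\dim R/\operatorname{Fitt}_1N\le d-3$. Such a module is locally free of rank one outside $V(\operatorname{Fitt}_1N)$.

**Lemma 3.1.** *Let $R$ be complete and put $R^*=R[[t]]_{\mathfrak mR[[t]]}$. If $R^*$ has an MCM module $N$ that is invertible in codimension two, then so does some finite étale local $R$-algebra.*

*Proof.* Write $R=A/\mathfrak a$, with $(A,\mathfrak m_A)$ complete regular of dimension $d+c$. The ring $A^*=A[[t]]_{\mathfrak m_AA[[t]]}$ is regular of dimension $d+c$, with maximal ideal $\mathfrak m_AA^*$. The map $A\to A^*$ is regular, because $A[[t]]$ is the completion of the excellent ring $A[t]_{(\mathfrak m_A,t)}$. By Popescu's theorem [Po], $A^*$ is a filtered colimit of smooth $A$-algebras.

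Let $F_\bullet$ be the minimal $A^*$-free resolution of $N$. It has length $c$ and the following properties.

* It is a complex whose matrices have entries in $\mathfrak m_AA^*$.
* Each element of a finite generating set of $\mathfrak a$ acts null-homotopically.
* $\operatorname{Fitt}_0^{A^*}(H_0F)\subseteq\mathfrak aA^*$.
* $\mathfrak m_A^n\subseteq\operatorname{Fitt}_1^{A^*}(H_0F)+\mathfrak aA^*+(x_1,\dots,x_{d-3})$ for some $n$ and some $x_i\in\mathfrak m_AA^*$.

These properties are witnessed by a solution in $A^*$ of finitely many polynomial equations over $A$. So the equations have a solution in a smooth $A$-algebra $B$ mapping to $A^*$.

The smooth $k$-algebra $B/\mathfrak m_AB$ is nonzero, so it has a point over a finite separable extension $k_1/k$. Let $A_1$ be the finite étale local $A$-algebra with residue field $k_1$. By smoothness and completeness, the point lifts to a map $B\to A_1$. We obtain a free complex over $A_1$ with the same ranks and the four listed properties.

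This complex has length $c$, and its homology is killed by the ideal $\mathfrak aA_1$ of grade $c$. By the acyclicity lemma [PS, I.1.8], it resolves its zeroth homology $N_1$. The first property gives $N_1\ne0$, and the Auslander–Buchsbaum formula gives $\operatorname{depth}N_1\ge d$. Thus $N_1$ is MCM over $A_1/\mathfrak aA_1$. By the last two properties it is invertible in codimension two. ∎

**Proposition 3.2.** *Let $R$ be complete of dimension $d\ge3$, let $I$ be a proper ideal, and put $U=\operatorname{Spec}R\setminus V(I)$. Let $\mathbf y=y_1,\dots,y_{d-3}$ be regular on $R$ and on $R/I$. Put $\bar R=R/\mathbf yR$, $\bar I=I\bar R$ and $\bar U=U\cap\operatorname{Spec}\bar R$. Assume that:*

* *$\bar U$ is the punctured spectrum of $\bar R$, and $H^0(U,\mathcal O)=R$ and $H^0(\bar U,\mathcal O)=\bar R$;*
* *$v\in H^1(U,\mathcal O)$ is integrable and exact, with annihilator $I$;*
* *its restriction $\bar v$ to $\bar U$ is exact, with annihilator $\bar I$.*

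*Then some finite étale local $R$-algebra has an MCM module that is invertible in codimension two.*

*Proof.* Choose $g$ with $\Theta(g)=0$ and $[g_1]=v$. Put $S=R[[t]]$ and
$$M=\ker\bigl(\delta_g:C^0[[t]]\to C^1[[t]]\bigr).$$
Then $t$ is regular on $M$, and $M\cap tC^0[[t]]=tM$.

*Step 1: taking constant terms identifies $M/tM$ with $I$.* If $a+tc_1+\cdots\in M$, then $\delta a=0$ and $ag_1+\delta c_1=0$. So $a\in I$.

Conversely, each $a\in I$ is the constant term of some $c$ with $\delta_gc\equiv0\pmod{t^2}$. Suppose that $\delta_gc=t^nz$ with $n\ge2$. Since $\delta_gz=0$, the constant term $z_0$ is a cocycle with $v\cup[z_0]=0$. By exactness, $z_0=bg_1+\delta c'$ with $b\in R$ and $c'\in C^0$. Then
$$\delta_g(c-t^{n-1}b-t^nc')\equiv0\pmod{t^{n+1}}.$$
These corrections converge to an element of $M$ with constant term $a$.

As $M$ is $t$-adically separated, it is finitely generated over $S$ [Ma, Theorem 8.4]. It is faithful, because $t$ is regular on it and $I$ is a faithful $R$-module. Hence $\operatorname{Fitt}_0M=0$. Modulo $t$, the ideal $\operatorname{Fitt}_1M$ becomes $\operatorname{Fitt}_1I$, whose zero set lies in $V(I)$. Since $\dim R/I=d-3$, we get
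$$\dim S/\operatorname{Fitt}_1M\le d-2.\tag{3.2}$$

*Step 2: first-order connecting maps.* The sequence $\mathbf y$ is regular on $I$, and $I/\mathbf yI=\bar I$. So $t,\mathbf y$ is regular on $M$, and hence so is $\mathbf y,t$. Put $\bar M=M/\mathbf yM$ and consider
$$0\to\bar I\xrightarrow{\ t\ }\bar M/t^2\bar M\to\bar I\to0.\tag{3.3}$$
Let $b^i:H^i_{\mathfrak m}(\bar I)\to H^{i+1}_{\mathfrak m}(\bar I)$ be its connecting maps.

By the five lemma, the natural map $M/t^2M\to H^0(U,\mathcal L_2)$ induces an isomorphism of sheaves on $U$. Thus (3.3) restricts on $\bar U$ to $0\to\mathcal O\to\mathcal L_2|_{\bar U}\to\mathcal O\to0$, whose connecting maps are cup product with $\bar v$. We have
$$H^0_{\mathfrak m}(\bar I)=0,\qquad H^1_{\mathfrak m}(\bar I)=\bar R/\bar I,\qquad H^{i+1}_{\mathfrak m}(\bar I)=H^i(\bar U,\mathcal O)\quad(i\ge1).$$
Under these identifications, $b^1$ and $b^2$ are given by $\pm\bar v\,\cup$. The hypotheses on $\bar v$ therefore say that
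$$\ker b^i=\operatorname{im}b^{i-1}\qquad(i\le2).\tag{3.4}$$

*Step 3: $t$ kills $G^j=H^j_{(\mathfrak m,t)}(\bar M)$ for $j\le3$.* There is an exact sequence
$$G^i\xrightarrow{t}G^i\xrightarrow{\rho}H^i_{\mathfrak m}(\bar I)\xrightarrow{\partial}G^{i+1}\xrightarrow{t}G^{i+1},$$
and $b^i=\rho\partial$. Suppose that $tG^{i+1}\ne0$ for some $i\le2$. Since $t$ acts locally nilpotently, there is a nonzero $z\in tG^{i+1}$ with $tz=0$. Write $z=\partial h$. Then $b^ih=\rho z=0$. By (3.4), $h$ lies in the image of $\rho$. So $z=0$, a contradiction.

*Step 4.* Let $\mathfrak q=\mathfrak mS$. Then $t\notin\mathfrak q$ and $\dim S/\mathfrak q=1$. By Step 3 and local duality, $\operatorname{depth}\bar M_{\mathfrak q}\ge3$. Hence the nonzero module $M_{\mathfrak q}$ has depth $d$. By Step 1 and (3.2), it is invertible in codimension two. Lemma 3.1 finishes the proof. ∎

**Proof of Theorem A(a).** Take $I$, $U$ and $\mathbf y$ from Lemma 2.2. The group $H^2(U,\mathcal O)$ is torsion-free by part (2) of that lemma. So the cup product on $H=H^1(U,\mathcal O)$ is alternating.

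Write $H=Rv+Rw$ and $e=v\cup w$. Every product of two classes in $H$ is a multiple of $e$, so nondegeneracy gives $\operatorname{ann}e=I$. For $a,b\in R$ we have
$$v\cup(av+bw)=be,\qquad (av+bw)\cup w=ae.$$
Thus $H$ is free over $R/I$ with basis $v,w$, and $v$ is exact with annihilator $I$. In particular $\mathbf y$ is regular on $R/I$.

By Lemma 2.2(4), $H^1(\bar U,\mathcal O)$ is free over $\bar R/\bar I$ on $\bar v,\bar w$. Both classes have square zero, and the cup product on $\bar U$ is nondegenerate. The same computation shows that $\bar v$ is exact with annihilator $\bar I$.

It remains to show that $v$ is integrable. Let $g_1$ represent $v$. If $\mathbb Q\subseteq R$, take $g=\exp(tg_1)$. In general, start with $g=1+tg_1$, and suppose that $\Theta(g)\equiv t^no\pmod{t^{n+1}}$ with $n\ge2$. In $C^\bullet\otimes\mathbb Q$, the cocycle $o$ is the coboundary of the $t^n$-coefficient of $\log g$. So $[o]$ is torsion, and hence zero. Write $o=\delta a$ and replace $g$ by $g(1-t^na)$. This makes $\Theta(g)$ divisible by $t^{n+1}$. In the limit, $\Theta(g)=0$.

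Proposition 3.2 now applies. ∎

The same argument gives a statement dual to Xie's theorem in dimension three. It needs neither a bound on the type nor the quasi-Gorenstein property.

**Corollary 3.3.** *A complete three-dimensional $(S_2)$ local ring containing $\mathbb Q$ has an MCM module if $H^2_{\mathfrak m}(R)$ is cyclic.*

*Proof.* We may assume $H^2_{\mathfrak m}(R)\neq0$. A generator $v$ has $v\cup v=0$, so it is exact. It is integrable by the exponential. Apply Proposition 3.2 with $I=\operatorname{ann}v$ and $\mathbf y$ empty. ∎

## 4. Proof of Theorem A(b)

Let $U$ be the punctured spectrum, $H=H^1(\mathcal O)$ and $E=H^2(\mathcal O)$. If $H\cong K$ is cyclic, Xie's theorem applies. If $\operatorname{char}k=0$, part (a) applies. So assume that
$$H\cong k^2,\qquad\operatorname{char}k=p>0.$$
The cup product is a nondegenerate $k$-bilinear form $H\times H\to\operatorname{soc}E\cong k$. Hence every nonzero $v\in H$ with $v\cup v=0$ is exact.

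Line bundles may now be obstructed. The next lemma shows that an obstruction outside the socle itself produces an MCM module.

**Lemma 4.1.** *Suppose that $\Theta(g)\equiv t^no\pmod{t^{n+1}}$ with $n\ge2$, that $v=[g_1]\ne0$, and that $[o]\notin\operatorname{soc}E$. Then $H^1(\mathcal L_n)=0$.*

*Proof.* If $n=2$, then (3.1) gives $[o]=v\cup v\in\operatorname{soc}E$. So $n\ge3$, and (3.1) gives $v\cup v=0$. Thus $v$ is exact.

The $t$-adic spectral sequence for $\mathcal L_{n-1}$ has first page $H^*(\mathcal O)[t]/t^{n-1}$, with differential $tv\,\cup$. By exactness, the part of the second page in cohomological degree one is $kv\oplus t^{n-2}(H/kv)$. Therefore $\ell(H^1(\mathcal L_{n-1}))\le2$.

Write $\delta_g(1)=tz$. Then $\delta_gz\equiv t^{n-1}o\pmod{t^n}$, so $z$ defines a class $\zeta\in H^1(\mathcal L_{n-1})$. Consider the sequences
$$0\to\mathcal O\xrightarrow{t^{n-1}}\mathcal L_n\to\mathcal L_{n-1}\to0,\qquad 0\to\mathcal L_{n-1}\xrightarrow{\ t\ }\mathcal L_n\to\mathcal O\to0.$$
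The connecting map of the first sends $\zeta$ to $[o]$. That of the second sends $1$ to $\zeta$.

Since $\ell(R[o])\ge2$, the class $\zeta$ generates $H^1(\mathcal L_{n-1})$, and the first connecting map is injective. By the first sequence, $H^1(\mathcal L_n)\to H^1(\mathcal L_{n-1})$ is zero. By the second, $H^1(\mathcal L_n)\to H^1(\mathcal O)$ is injective. The latter map factors through the former, so $H^1(\mathcal L_n)=0$. ∎

**Proposition 4.2.** *If $k$ is perfect, then $R$ has an MCM module that is locally free on $U$.*

*Proof.* We may assume that no nonzero vector bundle on $U$ has vanishing $H^1$. We shall find a nonzero integrable class $v$. It has square zero by (3.1), so it is exact. Proposition 3.2, with $I=\mathfrak m$, then gives the result.

Each $C^i$ is a $\mathbb Z_{(p)}$-algebra under componentwise multiplication. Let $W^i=W(C^i)$ be its ring of $p$-typical Witt vectors. With the Čech differential, $W^\bullet$ is a complex of $W(R)$-modules. The Verschiebung $\mathsf V$ commutes with $\delta$, and $\mathsf V^nW^\bullet/\mathsf V^{n+1}W^\bullet\cong C^\bullet$ as complexes of abelian groups.

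For every $\mathbb Z_{(p)}$-algebra $B$, the Artin–Hasse series $f(X)=\exp(\sum_{j\ge0}X^{p^j}/p^j)$ gives a natural group homomorphism
$$\mathrm{AH}:W(B)\to1+tB[[t]],\qquad(a_0,a_1,\dots)\mapsto\prod_if(a_it^{p^i}).$$
So it suffices to find a cocycle in $W^1$ whose zeroth component has nonzero class in $H$.

Put $Z_n=\{c\in W^1:\delta c\in\mathsf V^nW^2\}$. For $c\in Z_n$, let $\beta_n(c)\in E$ be the class of the $n$th component of $\delta c$. Note that $\beta_0=0$. For $n\ge1$, let $\sigma(c)\in H$ be the class of the zeroth component of $c$. These maps are additive. Writing $\tau(a)$ for the Teichmüller lift of $a\in R$, we have
$$\sigma(\tau(a)c)=a\,\sigma(c),\qquad\beta_n(\tau(a)c)=a^{p^n}\beta_n(c),\qquad\beta_{n+1}(\mathsf Vc)=\beta_n(c).$$
If $\beta_n(c)=0$, then adding a suitable element of $\mathsf V^nW^1$ moves $c$ into $Z_{n+1}$. We call this *correcting* $c$.

We claim that $\beta_n(Z_n)\subseteq\operatorname{soc}E$ for all $n$. Let $c\in Z_n$ with $n\geq1$.

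* If $\sigma(c)\ne0$, take $g=\mathrm{AH}(c)$. Then $[g_1]=\sigma(c)$, and $\Theta(g)\equiv t^{p^n}o\pmod{t^{p^n+1}}$ with $[o]=\beta_n(c)$. By Lemma 4.1 and our assumption, $[o]$ lies in the socle.
* If $\sigma(c)=0$, then $c=\delta c_0+\mathsf Vc_1$ with $c_0\in W^0$ and $c_1\in Z_{n-1}$. So $\beta_n(c)=\beta_{n-1}(c_1)$, and induction applies.

If every $\beta_n$ vanishes, successive corrections lift any class of $H$ to a cocycle in $W^1$, and we are done.

Otherwise let $s\ge1$ be minimal with $\beta_s\ne0$. Then $\sigma:Z_s\to H$ is surjective. Since $k$ is perfect, $\beta_s(Z_s)$ is all of the one-dimensional space $\operatorname{soc}E$. Choose $c_1,c_2\in Z_s$ lifting a basis of $H$. Again by perfectness, there are $a_1,a_2\in R$, not both in $\mathfrak m$, with
$$a_1^{p^s}\beta_s(c_1)+a_2^{p^s}\beta_s(c_2)=0.$$
Correcting $\tau(a_1)c_1+\tau(a_2)c_2$ gives $c\in Z_{s+1}$ with $\sigma(c)\ne0$.

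Suppose now that $c\in Z_n$ with $n>s$. Choose $c'\in Z_s$ with $\beta_s(c')=\beta_n(c)$. Then $c-\mathsf V^{n-s}c'$ can be corrected to an element of $Z_{n+1}$. This changes $c$ only by an element of $\mathsf V^{n-s}W^1$. The process therefore converges to a cocycle with the same zeroth component. ∎

**Imperfect residue fields.** As in [EGA, $0_{\rm III}$.10.3.1], adjoin to $R$, by transfinite induction, roots of monic lifts of minimal polynomials. This gives a Noetherian flat local extension $R^\sharp$ with maximal ideal $\mathfrak mR^\sharp$ and residue field $\bar k$. Each polynomial involves only finitely many earlier roots. Hence $R^\sharp$ is a filtered union of finite free local $R$-algebras $R_\alpha$, and it is free over each of them. In particular $R^\sharp$ is henselian.

By flat base change, the completion of $R^\sharp$ is quasi-Gorenstein of dimension three with $H^2_{\mathfrak m}\cong\bar k^2$. By Proposition 4.2, it has an MCM module that is locally free on the punctured spectrum.

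Elkik's theorem [El, Théorème 3] says that a finite module over the completion of a henselian Noetherian local ring, locally free on the punctured spectrum, is the completion of a finite module. So our module descends to $R^\sharp$, and then to some $R_\alpha$. It is MCM there by faithful flatness, and hence it is MCM over $R$. This proves Theorem A(b). ∎

## 5. Reduction to type two

We prove Theorem B. Let $R_1$ be the normalization of the given domain. The trivial extension $R_1\ltimes\omega_{R_1}$ is a finite local extension, and it is quasi-Gorenstein [Ao, Theorem 2.11]. So we may start with a complete quasi-Gorenstein ring $R$ of dimension three. Let $U$ be its punctured spectrum, $H=H^1(\mathcal O)$ and $E=H^2(\mathcal O)$.

The plan is to build two bundles whose first cohomology is detected by just two functionals, after multiplication by sections of the other bundle. We then make that multiplication part of a ring structure.

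### The bundle $\mathcal P$

Choose a system of parameters $x_0,x_1,x_2$ that kills $H$. Consider multiplication by $x_0+x_1X+x_2X^2$, from polynomials of degree at most $12$ to polynomials of degree at most $14$. It is injective on every fibre over $U$. This gives an exact sequence of vector bundles
$$0\to\mathcal O^{13}\to\mathcal O^{15}\to\mathcal P\to0.$$
The first map is zero on $H^1$. So, if $\epsilon_1,\dots,\epsilon_{13}\in H^1(\mathcal P^*)$ are the components of the extension class, the map
$$H^0(\mathcal P)\to H^{\oplus13},\qquad s\mapsto(\epsilon_1s,\dots,\epsilon_{13}s)\tag{5.1}$$
is surjective.

The bundle $\mathcal P$ is generated by the four sections $1,X,X^{13},X^{14}$. Indeed, in every fibre, each of $X^2,\dots,X^{12}$ is the leading monomial of an element in the image of $\mathcal O^{13}$.

### The bundle $\mathcal Q$

Choose a parameter ideal $J$ that kills $H^1(\mathcal P^*)$ and $H^1(\mathcal P^*\otimes\mathcal P)$. Multiply the four sections above by the three generators of $J$. This gives a surjection $\psi:\mathcal O^{12}\to\mathcal P$ lying in $J\cdot\operatorname{Hom}(\mathcal O^{12},\mathcal P)$. Define a vector bundle $\mathcal Q$ by
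$$0\to\mathcal P^*\xrightarrow{\ \psi^*\ }\mathcal O^{12}\xrightarrow{\ \pi\ }\mathcal Q\to0.\tag{5.2}$$
Let $\xi_1\in H^1(\mathcal P^*\otimes\mathcal Q^*)$ be the class of (5.2), and let $\partial$ denote its connecting maps. Since $\psi^*$ is zero on $H^1$, the map $\partial:H^0(\mathcal Q)\to H^1(\mathcal P^*)$ is surjective.

Dualizing (5.2) and tensoring with $\mathcal P^*$ gives
$$0\to\mathcal P^*\otimes\mathcal Q^*\to(\mathcal P^*)^{12}\to\mathcal P^*\otimes\mathcal P\to0.$$
The last map is zero on $H^1$, by the choice of $J$. So $(\epsilon_1,\dots,\epsilon_{12})$ lifts to a class $\xi_2\in H^1(\mathcal P^*\otimes\mathcal Q^*)$.

### Two functionals

Put $\mathcal T=\mathcal P\otimes(\mathcal Q\oplus\mathcal O)$. Cup product with the classes $(\xi_1,0)$ and $(\xi_2,\epsilon_{13})$ in $H^1(\mathcal T^*)$ defines
$$\lambda=(\lambda_1,\lambda_2):H^1(\mathcal T)\to E^2.$$

**Lemma 5.1.**

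1. *If $\alpha\in H^1(\mathcal P)$ and $\lambda(\alpha\otimes s)=0$ for all $s\in H^0(\mathcal Q)$, then $\alpha=0$.*
2. *If $\beta\in H^1(\mathcal Q\oplus\mathcal O)$ and $\lambda(s\otimes\beta)=0$ for all $s\in H^0(\mathcal P)$, then $\beta=0$.*

*Proof.* (1) We have $\lambda_1(\alpha\otimes s)=\pm\,\partial s\cup\alpha$, and $\partial s$ runs through all of $H^1(\mathcal P^*)$. Apply Lemma 2.1.

(2) Write $\beta=(\beta',\eta_{13})$. Up to sign, $\lambda_1(s\otimes\beta)$ is the pairing of $s$ with $\partial\beta'\in H^2(\mathcal P^*)$. So $\partial\beta'=0$ by Lemma 2.1. Hence $\beta'=\pi(\eta_1,\dots,\eta_{12})$ for some $\eta_i\in H$. By the choice of $\xi_2$,
$$0=\lambda_2(s\otimes\beta)=\sum_{i=1}^{13}(\epsilon_is)\cup\eta_i\qquad\text{for all }s\in H^0(\mathcal P).$$
The surjectivity of (5.1) and Lemma 2.1 give $\eta_1=\dots=\eta_{13}=0$. ∎

### The ring

Choose generators $z_1,\dots,z_b$ of $\ker\lambda$, with $b\ge1$. They define an extension
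$$0\to\mathcal T\to\mathcal G\to\mathcal O^b\to0$$
for which
$$\ker\bigl(H^1(\mathcal T)\to H^1(\mathcal G)\bigr)=\ker\lambda.\tag{5.3}$$
Put $\mathcal N=\mathcal P^b\oplus\mathcal Q^b\oplus\mathcal G$. It contains $\mathcal T$, and
$$\mathcal N/\mathcal T=\mathcal P^b\oplus(\mathcal Q\oplus\mathcal O)^b.$$
If local sections $n,n'$ of $\mathcal N$ have images $(p_j,q_j)_j$ and $(p'_j,q'_j)_j$ in this quotient, define
$$nn'=\sum_{j=1}^b\bigl(p_j\otimes q'_j+p'_j\otimes q_j\bigr)\in\mathcal T\subseteq\mathcal N.$$
This product is commutative. It is associative because all triple products vanish. Thus $\mathcal A=\mathcal O\oplus\mathcal N$ is a locally free commutative $\mathcal O$-algebra with $\mathcal N^3=0$. Set
$$R'=H^0(\mathcal A)=R\oplus H^0(\mathcal N).$$
This is a finite local extension of $R$, with maximal ideal $\mathfrak m'=\mathfrak m\oplus H^0(\mathcal N)$ and residue field $k$. It has depth at least two and is locally free over the Cohen–Macaulay scheme $U$. So it satisfies $(S_2)$.

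We now bound the socle of the $R'$-module
$$H^2_{\mathfrak m'}(R')=H^1(\mathcal A)=H\oplus H^1(\mathcal N).$$
Let $(\eta,\nu)$ be an element killed by $H^0(\mathcal N)$.

Multiply it by a section $s$ of the first copy of $\mathcal P$, and project to that direct summand. This gives $s\otimes\eta=0$ in $H^1(\mathcal P)$ for every $s$. By Lemma 5.1(2), applied to $(0,\eta)$, we have $\eta=0$.

Let $(\alpha_j,\beta_j)_j$ be the image of $\nu$ in $H^1(\mathcal N/\mathcal T)$. If $s$ is a section of the $j$th copy of $\mathcal P$, then $s\nu$ is the image of $s\otimes\beta_j\in H^1(\mathcal T)$. Since $s\nu=0$, (5.3) gives $\lambda(s\otimes\beta_j)=0$. Hence $\beta_j=0$ by Lemma 5.1(2). In the same way, sections of the $j$th copy of $\mathcal Q$ and Lemma 5.1(1) give $\alpha_j=0$.

So $\nu$ lies in the image of $H^1(\mathcal T)$. By (5.3), this image is isomorphic to $H^1(\mathcal T)/\ker\lambda$, an $R$-submodule of $E^2$. The socle of $H^2_{\mathfrak m'}(R')$ therefore embeds in $\operatorname{soc}(E^2)=k^2$. By Matlis duality, $K^2(R')$ is generated by at most two elements. This proves Theorem B. ∎

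**Proof of Corollary C.** Suppose that a three-dimensional complete local domain $R$ has no MCM module. Then neither does its extension $R'$ from Theorem B. So $R'$ is not Cohen–Macaulay, and it has depth two. By Xie's theorem its type is not one, so its type is two. Since $R'$ has the same characteristic and residue characteristic as $R$, this proves one implication in (2). The other follows by passing to the quotient by a minimal prime of maximal dimension.

For (1), take for $R$ a three-dimensional complete normal local domain over $\mathbb C$ with no MCM module [OAI; An2, Corollary 9.3]. The ring $R'[[u_1,\dots,u_{d-3}]]$ satisfies $(S_2)$ and has dimension $d$, depth $d-1$ and type two. An MCM module over it would reduce modulo $(u_1,\dots,u_{d-3})$ to an MCM module over $R'$. Hence it has none. ∎
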